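# A short proof of the boundedness of multilinear rough singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grafakos, He, Honzík and Park found the largest open set of exponents for which an $m$-linear homogeneous singular integral with angular part in $L^q$, $q\ge2$, is bounded. We give a short proof of their theorem. Young's convolution inequality, applied on the Fourier side, gives a decaying estimate at one scale. A local averaging inequality then sums the scales directly at the desired exponents, including $p<1$. Only textbook results are used.

## 1. Introduction

Let $m\ge2$ and $n\ge1$, and let $\mathbb S$ be the unit sphere of $(\mathbb R^n)^m$. For $\Omega\in L^1(\mathbb S)$ put $K(y)=\Omega(y/|y|)\,|y|^{-mn}$. If $\Omega$ has mean zero and $f_1,\dots,f_m$ are Schwartz functions, then
$$
T_\Omega(f_1,\dots,f_m)(x)=\mathrm{p.v.}\int_{(\mathbb R^n)^m}K(y)\prod_{j=1}^m f_j(x-y_j)\,dy
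$$
exists for every $x$. Primes denote conjugate exponents.

**Theorem 1** (Grafakos, He, Honzík and Park). *Let $2\le q<\infty$, $1<p_1,\dots,p_m<\infty$ and $1/p=\sum_j1/p_j$. Suppose that*
$$
\sum_{j\in J}\Big(\frac1{q'}-\frac1{p_j}\Big)>-\frac1q\qquad\text{for all }J\subseteq\{1,\dots,m\}.\tag{H}
$$
*Then for every $\Omega\in L^q(\mathbb S)$ with mean zero,*
$$
\|T_\Omega(f_1,\dots,f_m)\|_p\lesssim\|\Omega\|_q\prod_{j=1}^m\|f_j\|_{p_j}.
$$

This is [12, Theorem 1.1], where (H) is written as $(1/p_1,\dots,1/p_m)\in\mathcal H^m(s)$ with $s=1/q'$. Since $1/q'-1/p_j=1/p_j'-1/q$, choosing the worst set $J$ shows that (H) is equivalent to
$$
\sum_{j=1}^m\min\Big(\frac1{p_j'},\frac1q\Big)>\frac{m-1}q.\tag{H$'$}
$$

### Previous results and proofs

The bilinear case is due to Grafakos, He and Honzík [10] and to He and Park [13]. The proof of Theorem 1 in [12] imports an $L^2\times\dots\times L^2\to L^{2/m}$ decay estimate from [11], obtained there by wavelets and combinatorial counting. It then uses a second wavelet argument, a Calderón–Zygmund decomposition, multilinear Marcinkiewicz interpolation, and an induction over a sequence of polyhedra.

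The main later developments are the following.

- Dosidis and Slavíková [6] extended Theorem 1 to all $q>1$, which is the best result on the $L^q$ scale. They combine the earlier decay estimates with bounds for $L^1$ kernels proved by shifted square functions.
- Bhojak and Shrivastava [2] gave a wavelet-free proof for $m=2$. It uses local Fourier series, a counting argument, shifted square functions and bilinear Calderón–Zygmund theory.
- Cao, Du and Yabuta [4] proved sparse bounds that imply the theorem. They build on the frequency decay estimates of [6, 10].
- Cen [5] showed that $\Omega\in L\log L$ suffices when $p\ge1$, and that this fails when $p<1$.

### What is new

The contribution of this paper is the proof, which occupies Sections 3 and 4. It rests on two observations.

1. For $q=2$, condition (H$'$) comes from the exponent condition in Young's inequality for the Fourier transforms of the functions. Strict inequality leaves room for frequency decay. One application of the Riesz–Thorin theorem at a single scale handles $q>2$ (Lemma 2).
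2. The exponents on the inputs in this estimate can be taken below both $2$ and $p_j$. After a local averaging (Lemma 3), the ordinary Fefferman–Stein inequality therefore sums the scales.

The proof uses no wavelet or Fourier series expansion, counting argument, shifted square function, Calderón–Zygmund decomposition, sparse domination or induction. No multi-scale operator is interpolated. No result on multilinear singular integrals is assumed, not even the Coifman–Meyer theorem.

The splitting by scale and frequency, and the decay of the Fourier transform of the kernel, come from Duoandikoetxea and Rubio de Francia [7]. The paraproduct decomposition is the classical one of Coifman and Meyer. Convolution inequalities on the Fourier side were used for multilinear pseudodifferential operators by Kato, Miyachi and Tomita [14]. Lemma 3 is a variant of the comparison between vertical and conical square functions; see [1].

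Section 5 is not needed for Theorem 1. It recovers the range $1<q<2$ of [6] and the sharpness of (H).

## 2. Notation and textbook tools

Write $\varphi_l(x)=2^{ln}\varphi(2^lx)$. The *spectrum* of a function is the support of its Fourier transform. A Schwartz function is *annular* if its spectrum is a compact subset of $\mathbb R^n\setminus\{0\}$. Let $M$ be the Hardy–Littlewood maximal operator, and put
$$
M_rg=(M|g|^r)^{1/r},\qquad \|g_k\|_{L^p(\ell^a)}=\big\|\,\|(g_k)_k\|_{\ell^a}\big\|_{L^p}.
$$
Implicit constants depend only on $m$, $n$, the exponents and fixed auxiliary functions.

We use the Hausdorff–Young inequality and the following facts.

**(F1) Fefferman–Stein** [8, Theorem 5.6.6]. If $r<p<\infty$ and $r<a\le\infty$, then $\|M_rg_k\|_{L^p(\ell^a)}\lesssim\|g_k\|_{L^p(\ell^a)}$. For $a=\infty$ this is the maximal theorem.

**(F2) Littlewood–Paley** [8, Sections 2.1 and 6.1]. If $\varphi$ is Schwartz, then $|\varphi_l*f(x-y)|\lesssim Mf(x)$ for $|y|\le2^{-l}$. For $1<p<\infty$ we have $\|\varphi_l*f\|_{L^p(\ell^\infty)}\lesssim\|f\|_p$. If $\varphi$ is annular, then also $\|\varphi_l*f\|_{L^p(\ell^2)}\lesssim\|f\|_p$.

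**(F3) Reverse Littlewood–Paley** [9, Lemma 7.5.2]. If finitely many functions $h_l\in L^2$ have spectra in $\{2^{l-2}\le|\xi|\le2^{l+2}\}$, then $\|\sum_lh_l\|_p\lesssim\|h_l\|_{L^p(\ell^2)}$ for $0<p<\infty$.

**(F4) Young.** If $F_j\ge0$, $s_j\ge1$ and $\sum_{j=0}^m1/s_j=m$, then
$$
\int F_0(-\xi_1-\dots-\xi_m)\prod_{j=1}^mF_j(\xi_j)\,d\xi\le\prod_{j=0}^m\|F_j\|_{s_j}.
$$

**(F5) Riesz–Thorin** [9, Corollary 7.2.11]. Suppose a multilinear map has bounds $C_0$ and $C_1$ at two tuples of Lebesgue exponents in $[1,\infty]$. Then it has the bound $C_0^{1-\vartheta}C_1^{\vartheta}$ at the tuple whose reciprocals are the convex combinations with weights $1-\vartheta$ and $\vartheta$.

For $k\in\mathbb Z$ and any $\Omega\in L^1(\mathbb S)$, define
$$
T_k(g_1,\dots,g_m)(x)=\int_{2^{-k-1}<|y|\le2^{-k}}K(y)\prod_{j=1}^mg_j(x-y_j)\,dy.
$$
Finally, let $\psi$ be the Laplacian of a nonzero smooth function $\chi\ge0$ supported in $B(0,1/10)\subset\mathbb R^n$. Since $\operatorname{Re}\widehat\chi(\xi)=\int\chi(x)\cos(2\pi x\cdot\xi)\,dx>0$ for $|\xi|\le2$, we have
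$$
\widehat\psi(\xi)\ne0\quad\text{for }0<|\xi|\le2,\qquad|\widehat\psi(\xi)|\lesssim\min(1,|\xi|^{1/4})\quad\text{for all }\xi.\tag{1}
$$

## 3. Two lemmas

**Lemma 2** (one scale). *Let $2\le q\le u<\infty$ and $1<r_1,\dots,r_m\le q'$ satisfy*
$$
\frac1u+\sum_{j=1}^m\frac1{r_j'}>\frac mq.\tag{2}
$$
*There is $\varepsilon>0$ such that for all $\mu\ge0$, $\Omega\in L^q(\mathbb S)$ and $g_j\in L^1\cap L^\infty$,*
$$
\|T_0(\psi_\mu*g_1,g_2,\dots,g_m)\|_u\lesssim2^{-\varepsilon\mu}\|\Omega\|_q\prod_{j=1}^m\|g_j\|_{r_j}.
$$

*Proof.* Put $r_0=u'$ and $\Lambda=\int g_0\,T_0(\psi_\mu*g_1,g_2,\dots,g_m)$. By duality, we must show that
$$
|\Lambda|\lesssim2^{-\varepsilon\mu}\|\Omega\|_q\prod_{j=0}^m\|g_j\|_{r_j}.\tag{3}
$$

*The case $q=2$.* Let $\kappa=K\mathbf 1_{\{1/2<|y|\le1\}}$. By Parseval's identity,
$$
\Lambda=\int b(\xi)\,\widehat g_0(-\xi_1-\dots-\xi_m)\prod_{j=1}^m\widehat g_j(\xi_j)\,d\xi,\qquad b(\xi)=\widehat\kappa(\xi)\,\widehat\psi(2^{-\mu}\xi_1).
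$$
Integration by parts gives $\big|\int_{1/2}^1e^{-2\pi it\alpha}\,dt/t\big|\lesssim\min(1,|\alpha|^{-1})\le|\alpha|^{-1/4}$. Polar coordinates and Cauchy–Schwarz then give
$$
|\widehat\kappa(\xi)|\lesssim\int_{\mathbb S}|\Omega(\theta)|\,|\theta\cdot\xi|^{-1/4}\,d\theta\lesssim\|\Omega\|_2\,|\xi|^{-1/4}.
$$
By (1) and Plancherel's theorem,
$$
\|b\|_\infty\lesssim2^{-\mu/4}\|\Omega\|_2,\qquad\|b\|_2\lesssim\|\Omega\|_2.
$$

Define $\lambda$ by $m/\lambda=\sum_{j=0}^m1/r_j'$. The hypotheses give $1<\lambda<2\le r_j'$. Since $\lambda'>2$, we have $\|b\|_{\lambda'}\lesssim2^{-\varepsilon\mu}\|\Omega\|_2$ with $\varepsilon=(1-2/\lambda')/4>0$. Apply Hölder's inequality, then (F4) with $F_j=|\widehat g_j|^\lambda$ and $s_j=r_j'/\lambda$, and then Hausdorff–Young:
$$
|\Lambda|\le\|b\|_{\lambda'}\prod_{j=0}^m\|\widehat g_j\|_{r_j'}\lesssim2^{-\varepsilon\mu}\|\Omega\|_2\prod_{j=0}^m\|g_j\|_{r_j}.
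$$

*The case $q>2$.* Define $\rho_j$ by $1/\rho_j'=q/(2r_j')$. Then $1<\rho_j\le2$ and $\sum_{j=0}^m1/\rho_j'>m/2$. The first case and the trivial estimate give, respectively,
$$
|\Lambda|\lesssim2^{-\varepsilon\mu}\|\Omega\|_2\prod_{j=0}^m\|g_j\|_{\rho_j},\qquad|\Lambda|\lesssim\|\Omega\|_\infty\prod_{j=0}^m\|g_j\|_1.
$$
The form $\Lambda$ is multilinear in $(\Omega,g_0,\dots,g_m)$. Applying (F5) with weights $2/q$ and $1-2/q$ gives (3), with $2\varepsilon/q$ in place of $\varepsilon$. ∎

Define the local averages
$$
A_kh(x)=\Big(\frac1{|B(x,2^{-k})|}\int_{B(x,2^{-k})}|h|^u\Big)^{1/u}.
$$
With the exponents of Lemma 2, for $\mu\ge0$ and bounded $g_j$, we have the pointwise estimate
$$
A_k\big[T_k(\psi_{k+\mu}*g_1,g_2,\dots,g_m)\big](x)\lesssim2^{-\varepsilon\mu}\|\Omega\|_q\prod_{j=1}^mM_{r_j}g_j(x).\tag{4}
$$
Indeed, by dilation we may take $k=0$. The left side is then unchanged if each $g_j$ is replaced by $g_j\mathbf 1_{B(x,3)}$. Now apply Lemma 2 and the bound $\|g_j\mathbf 1_{B(x,3)}\|_{r_j}\lesssim M_{r_j}g_j(x)$.

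The second lemma removes the average.

**Lemma 3.** *If $0<p<u$ and $0<a<u$, then $\|h_k\|_{L^p(\ell^a)}\lesssim\|A_kh_k\|_{L^p(\ell^a)}$.*

*Proof.* Replace $h_k$ by $|h_k|^\delta$ and $(p,a,u)$ by $(p/\delta,a/\delta,u/\delta)$, with $\delta>0$ small. We may thus assume that $h_k\ge0$ and $p,a>1$. For $w_k\ge0$, Fubini's theorem and Hölder's inequality give
$$
\int h_kw_k=\int\Big(\frac1{|B(x,2^{-k})|}\int_{B(x,2^{-k})}h_kw_k\Big)dx\le\int A_kh_k\cdot M_{u'}w_k.
$$
Since $u'<\min(p',a')$, summing in $k$ and using Hölder's inequality and (F1) yields
$$
\sum_k\int h_kw_k\lesssim\|A_kh_k\|_{L^p(\ell^a)}\|w_k\|_{L^{p'}(\ell^{a'})}.
$$
The lemma follows by duality. ∎

## 4. Proof of Theorem 1

### Step 1. Paraproduct decomposition

Take a Schwartz function $\Phi$ with spectrum in $\{|\xi|\le2\}$ and $\widehat\Phi=1$ on $\{|\xi|\le1\}$. Fix an integer $N$ with $2^N\ge8m$. In the identity
$$
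\Phi^{\otimes m}-\Phi_{-1}^{\otimes m}=\sum_{i=1}^m\Phi^{\otimes(i-1)}\otimes(\Phi-\Phi_{-1})\otimes\Phi_{-1}^{\otimes(m-i)},
$$
the factor $\Phi-\Phi_{-1}$ has spectrum in $\{1/2\le|\xi|\le2\}$. Write each of the other factors as an annular function plus $\Phi_{-N}$, whose spectrum lies in $\{|\xi|\le1/(4m)\}$.

Expanding gives finitely many tensors $\varphi^1\otimes\dots\otimes\varphi^m$, with all spectra in $\{|\xi|\le2\}$. Up to a permutation of the indices, each tensor is of one of two types:

- **(A)** $\varphi^1$ and $\varphi^2$ are annular.
- **(B)** $\varphi^1$ is annular, and the sumset of the $m$ spectra lies in $\{1/4\le|\xi|\le4\}$.

The hypotheses of the theorem are invariant under permutations, so we ignore the permutation.

For each tensor, each $\mu\in\mathbb Z$ and each $R\in\mathbb N$, put
$$
g_{j,k}=\varphi^j_{k+\mu}*f_j,\qquad h_k=T_k(g_{1,k},\dots,g_{m,k}),\qquad U_\mu=\sum_{|k|\le R}h_k.
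$$
We shall prove that for some $\varepsilon>0$, all $f_j\in L^1\cap L^\infty$, and uniformly in $R$,
$$
\|U_\mu\|_p\lesssim2^{-\varepsilon|\mu|}\|\Omega\|_q\prod_{j=1}^m\|f_j\|_{p_j}.\tag{5}
$$

This implies the theorem. Let the $f_j$ be Schwartz, and write $\Phi_l*\vec f=(\Phi_l*f_1,\dots,\Phi_l*f_m)$. Telescoping in $\mu$ gives
$$
\sum_{\text{tensors}}\ \sum_{|\mu|\le L}U_\mu=\sum_{|k|\le R}\Big[T_k(\Phi_{k+L}*\vec f\,)-T_k(\Phi_{k-L-1}*\vec f\,)\Big].
$$
As $l\to\infty$, we have $\Phi_l*f_j\to f_j$ and $\Phi_{-l}*f_j\to0$ uniformly. So the right side tends pointwise to $T_\Omega(\vec f\,)$ when $L\to\infty$ and then $R\to\infty$. The theorem now follows from (5), the subadditivity of $\|\cdot\|_p^{\min(1,p)}$, and Fatou's lemma.

### Step 2. Passing to sequences

Set
$$
(a;\,a_1,\dots,a_m)=\begin{cases}(1;\ 2,2,\infty,\dots,\infty)&\text{for type (A)},\\(2;\ 2,\infty,\dots,\infty)&\text{for type (B)}.\end{cases}
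$$
Then
$$
\|U_\mu\|_p\lesssim\|h_k\|_{L^p(\ell^a)}.\tag{6}
$$
For type (A) this is the pointwise triangle inequality. For type (B) it is (F3), because $h_k\in L^2$ is an integral of products of translates of the $g_{j,k}$, and so has spectrum in $\{2^{k+\mu-2}\le|\xi|\le2^{k+\mu+2}\}$.

In both cases $1/a=\sum_j1/a_j$. Hence, whenever $1\le r_j<\min(p_j,2)$, Hölder's inequality, (F1) and (F2) give
$$
\Big\|\prod_{j=1}^mM_{r_j}g_{j,k}\Big\|_{L^p(\ell^a)}\lesssim\prod_{j=1}^m\|g_{j,k}\|_{L^{p_j}(\ell^{a_j})}\lesssim\prod_{j=1}^m\|f_j\|_{p_j}.\tag{7}
$$
The constants in (6) and (7) do not depend on $\mu$, which only shifts the index.

### Step 3. The case $\mu<0$

We have $g_{j,k}=\Phi_{k+\mu+1}*g_{j,k}$. By (F2), applied to $\Phi$ and $\nabla\Phi$, for $|z|\le2^{-k}$ we get
$$
|g_{j,k}(x-z)|\lesssim Mg_{j,k}(x),\qquad|\nabla g_{j,k}(x-z)|\lesssim2^{k+\mu}Mg_{j,k}(x).
$$
Since $\Omega$ has mean zero, we may subtract $\prod_jg_{j,k}(x)$ from the product in the integral defining $h_k(x)$. The mean value theorem then gives
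$$
|h_k(x)|\lesssim2^\mu\|\Omega\|_1\prod_{j=1}^mMg_{j,k}(x).
$$
Now (6), and (7) with $r_j=1$, yield (5).

### Step 4. The case $\mu\ge0$

First observe that
$$
\min\Big(\frac1p,\frac1q\Big)+\sum_{j=1}^m\min\Big(\frac1{p_j'},\frac1q\Big)>\frac mq.
$$
If $p\le q$, this is (H$'$). If $p>q$, then $p_j>q\ge q'$ for every $j$, and the left side equals $1/p+m/q$.

We can therefore choose
$$
u>\max(p,q),\qquad1<r_j<\min(p_j,q'),
$$
so close to $\max(p,q)$ and $\min(p_j,q')$ that (2) holds. Since $q\ge2$, we have $u>\max(p,a)$ and $r_j<\min(p_j,2)$. Thus Lemma 2, Lemma 3 and (7) all apply.

By (1), we can write $\varphi^1=\psi*\widetilde\varphi$ with $\widetilde\varphi$ annular. Hence $g_{1,k}=\psi_{k+\mu}*\widetilde g_k$, where $\widetilde g_k=\widetilde\varphi_{k+\mu}*f_1$. Apply in turn (6) with Lemma 3, then (4), and then (7) with $\widetilde\varphi$ in place of $\varphi^1$:
$$
\begin{aligned}
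\|U_\mu\|_p&\lesssim\|A_kh_k\|_{L^p(\ell^a)}\\
&\lesssim2^{-\varepsilon\mu}\|\Omega\|_q\Big\|M_{r_1}\widetilde g_k\prod_{j=2}^mM_{r_j}g_{j,k}\Big\|_{L^p(\ell^a)}\\
&\lesssim2^{-\varepsilon\mu}\|\Omega\|_q\prod_{j=1}^m\|f_j\|_{p_j}.
\end{aligned}
$$
This proves (5), and with it Theorem 1. ∎

## 5. Complements

### 5.1. The range $1<q<2$

**Theorem 4** (Dosidis and Slavíková [6]). *Theorem 1 also holds for $1<q<2$.*

As in [6], we interpolate with an estimate for $L^1$ kernels. We prove that estimate with directional maximal functions, in the spirit of [3, 7]. Cen [5] also uses radial averaging with two annular factors in place of shifted square functions.

**Lemma 5.** *If $1<p,p_1,\dots,p_m<\infty$ and $1/p=\sum_j1/p_j$, then $\|U_\mu\|_p\lesssim\|\Omega\|_1\prod_j\|f_j\|_{p_j}$ for all $\Omega\in L^1(\mathbb S)$, uniformly in $\mu$ and $R$.*

*Proof.* Put $p_0=p'$ and $a_0=a'$. Take $(g_{0,k})_k\in L^{p_0}(\ell^{a_0})$, and let $G_j=\|(g_{j,k})_k\|_{\ell^{a_j}}$ for $0\le j\le m$. By (6), duality and (F2), it suffices to show that
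$$
\sum_k\int|g_{0,k}h_k|\lesssim\|\Omega\|_1\prod_{j=0}^m\|G_j\|_{p_j}.
$$

Let $v_{j,k}=|g_{j,k}|/G_j\le1$, with $0/0=0$. Exactly two indices $i\in\{0,\dots,m\}$ have $a_i=2$. For these, $\sum_kv_{i,k}^2\le1$. Moreover, for any points $z_j$,
$$
\prod_{j=0}^mv_{j,k}(z_j)\le\sum_{i:\,a_i=2}v_{i,k}(z_i)^2.
$$
Use polar coordinates $y=t\theta$, and set $\theta_0=0$. It remains to bound, for each such $i$ and uniformly in $\theta\in\mathbb S$,
$$
I=\sum_k\int_{2^{-k-1}}^{2^{-k}}\int_{\mathbb R^n}v_{i,k}(x-t\theta_i)^2\prod_{j=0}^mG_j(x-t\theta_j)\,dx\,\frac{dt}t.
$$

Let $M^wG(x)=\sup_{\tau>0}\tau^{-1}\int_0^\tau|G(x-tw)|\,dt$. By the one-dimensional maximal theorem, $M^w$ is bounded on $L^{p_i'}$, uniformly in $w\in\mathbb R^n$. Put $s_j=p_j/p_i'$, so that $\sum_{j\ne i}1/s_j=1$. Replace $x$ by $x+t\theta_i$, apply Hölder's inequality in $t$, and sum in $k$. This gives
$$
I\lesssim\int G_i\prod_{j\ne i}\big(M^{\theta_j-\theta_i}(G_j^{s_j})\big)^{1/s_j}\lesssim\prod_{j=0}^m\|G_j\|_{p_j}.\qquad∎
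$$

*Proof of Theorem 4.* Steps 1–3 did not use $q\ge2$, so we need only prove (5) for $\mu\ge0$.

Put $s=1/q'\in(0,1/2)$. Condition (H) says that $\sum_j(1/p_j-s)_+<1-s$. Choose $\beta_j>(1/p_j-s)_+/(1-s)$ with $\sum_j\beta_j=1$. Then there are $c_j\in(0,1)$ such that the affine functions
$$
\frac1{p_j(\tau)}=c_j\big(\tau+(1-\tau)\beta_j\big)
$$
satisfy $p_j(s)=p_j$.

At $\tau=0$ we have $\sum_j1/p_j(0)<1$, so Lemma 5 applies. At $\tau=1/2$ the exponents satisfy (H) with $q=2$, so Step 4 gives the factor $2^{-\varepsilon\mu}\|\Omega\|_2$. Neither estimate uses the mean of $\Omega$. Interpolating the multilinear map $(\Omega,f_1,\dots,f_m)\mapsto U_\mu$ with $\vartheta=2s$ gives (5), with $2s\varepsilon$ in place of $\varepsilon$.

Here (F5) is used with target exponents $P_0,P_1$ that need not be at least $1$. We recall why this is allowed. Insert Thorin's usual analytic families of normalized simple functions into the map, and call the result $F_z(x)$. For each $x$, this is bounded and analytic on the strip $0\le\operatorname{Re}z\le1$. Subharmonicity of $\log|F_z(x)|$ and Jensen's inequality give
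$$
|F_\vartheta(x)|\le\Big(\int|F_z(x)|^{P_0}\,d\nu_0(z)\Big)^{(1-\vartheta)/P_0}\Big(\int|F_z(x)|^{P_1}\,d\nu_1(z)\Big)^{\vartheta/P_1},
$$
where $\nu_i$ is harmonic measure at $\vartheta$, restricted to $\operatorname{Re}z=i$ and normalized to mass one. Hölder's inequality in $x$, Fubini's theorem and the two endpoint bounds give the interpolated estimate. ∎

### 5.2. Sharpness

For completeness, here is a short form of the concentration example in [12, Theorem 1.2]. Let $1<q<\infty$. Suppose that the inequality in (H) is strictly reversed for some $J$, that is, $\sum_{j\in J}1/p_j'<(|J|-1)/q$. We may assume that $1\in J$. Choose $\gamma$ with
$$
n\sum_{j\in J}\frac1{p_j'}<\gamma<\frac{n(|J|-1)}q.
$$
The subspace $V=\{y:y_i=y_j\text{ for all }i,j\in J\}$ has codimension $n(|J|-1)>\gamma q$. Hence, for a unit vector $e\in\mathbb R^n$, the odd function
$$
\Omega(\theta)=\operatorname{sgn}(\theta_1\cdot e)\,\operatorname{dist}(\theta,V)^{-\gamma}
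$$
lies in $L^q(\mathbb S)$ and has mean zero.

Let $\chi$ be as in Section 2 and let $0<\delta<1$. Take $f_j=\chi(\cdot/\delta)$ for $j\in J$, and $f_j=\chi$ otherwise. If $|x-3e|<1$ and $\prod_jf_j(x-y_j)\ne0$, then $y_1\cdot e>1$, $|y|\sim1$ and $\operatorname{dist}(y,V)\lesssim\delta$. So $T_\Omega(\vec f\,)(x)\gtrsim\delta^{n|J|-\gamma}$ on $B(3e,1)$, and
$$
\frac{\|T_\Omega(\vec f\,)\|_p}{\prod_j\|f_j\|_{p_j}}\gtrsim\delta^{\,n\sum_{j\in J}1/p_j'-\gamma}\longrightarrow\infty\qquad(\delta\to0).
$$
Thus (H) describes the largest open set of exponents for which the theorem holds.
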